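\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\w}{\wedge}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\Th}{\Theta}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\hk}{\mathbin{\lrcorner}}

\begin{document}
\title{Special Lagrangian Currents\\ in Prescribed Homology Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that on a compact Calabi--Yau 3-fold every primitive homology class with nonzero period contains a smooth closed positive special Lagrangian current, in the sense of Harvey and Lawson, for a suitable K\"ahler metric in any given K\"ahler class. A single metric serves for any compact set of such classes of one phase. In particular, these currents obey no inequality of Bogomolov type that is valid for all almost Calabi--Yau metrics.
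\end{abstract}

\section*{Introduction}
There are two sections below. In \S\ref{con} we develop a way of corrugating a K\"ahler form and a closed 3-form together. In \S\ref{ex} we use it to find which homology classes can be calibrated, and give examples.

Throughout, $M$ is a compact connected complex manifold of dimension 3, with a nowhere-vanishing holomorphic 3-form $\Om$ and a K\"ahler form $\om$. We do not assume that $\om$ is Ricci-flat, so $(M;\om,\Om)$ is \emph{almost Calabi--Yau}. An oriented tangent 3-plane is \emph{special Lagrangian} if $\om$ and $\im\Om$ vanish on it and $\re\Om$ is positive on it. A \emph{special Lagrangian current} is a closed real 3-current of finite mass whose tangent 3-vector is almost everywhere a nonnegative combination of such planes. Compact special Lagrangians, with or without singularities, are examples. The class of a nonzero special Lagrangian current clearly belongs to
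\[
\mathcal H:=\{\alpha\in H_3(M;\R):[\om]\cap\alpha=0,\ \ \alpha\cdot[\im\Om]=0,\ \ \alpha\cdot[\re\Om]>0\}.
\]
We show that there is no other restriction once $\om$ may move in its class.

\begin{main}
Let $K\subset\mathcal H$ be compact and let $\ep>0$. There is a K\"ahler form $\om+dd^cu$, with $u\in C^\infty(M;\R)$ and $\|u\|_{C^1}<\ep$, for which every class in $K$ contains a special Lagrangian current given by a smooth differential form.
\end{main}

The phase of $\Om$ can be changed at will. So if $b_1(M)=0$, as for a quintic hypersurface, the theorem applies to every class $\alpha$ with $\alpha\cdot[\Om]\ne0$. For integral $\alpha$ it implies that the least volume of a cycle in $k\alpha$ is asymptotic to the calibration bound $k|\alpha\cdot[\Om]|$, in a suitable almost Calabi--Yau metric (Corollary \ref{mass}). It also implies that the set of classes of special Lagrangian currents depends on the metric, and not just on the K\"ahler class, whenever $M$ has nonzero primitive $(2,1)$-cohomology (Corollary \ref{dep}). The analogous theorem in complex dimension 2 is false (\S\ref{23}).

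The currents that we obtain have real multiplicities. We do not prove that a multiple of $\alpha$ contains a special Lagrangian submanifold or integral cycle.

The proof starts from the harmonic form dual to $\alpha$. This satisfies all the linear conditions on a special Lagrangian current, but may be very far from positive. We add rapid oscillations to it and to $\om$, in a way that preserves the linear conditions and improves positivity at every point to second order in the amplitude. One family of oscillations brings the form arbitrarily near to the positive cone, and a second carries it inside.

\medskip
{\bf Earlier work.}
Positive currents in calibrated geometry are due to Harvey and Lawson \cite{HL1}. For a fixed calibration they characterized by duality the classes containing such currents \cite{HL2}, in the spirit of Sullivan \cite{S}. Joyce \cite{J1} advocated the use of arbitrary K\"ahler forms in the study of special Lagrangians. Imagi \cite{I} used that freedom to construct a compact special Lagrangian with a stable singularity, and our starting point was to ask how far the freedom goes. Other approaches to the existence problem keep the metric fixed. Among them are volume minimization, by Schoen and Wolfson \cite{SW}, and the stability conjectures of Thomas and Yau \cite{TY} and Joyce \cite{J2}; see Kapota and Solomon \cite{KS} for recent conditional progress on the latter. Those conjectures concern objects of the Fukaya category, and our theorem does not contradict them.

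The method of successive corrugations is that of Nash \cite{N} and Kuiper \cite{K}, generalized by Gromov \cite{G}. Our waves are an instance of Tartar's wave cone \cite{T}. The pattern of an oscillatory ansatz followed by an elliptic correction appears in the work of De Lellis and Sz\'ekelyhidi \cite{DS}. The new ingredient is that the special Lagrangian condition admits such corrugations when the K\"ahler potential is one of the unknowns (Lemmas \ref{first} and \ref{second}).

\section{Corrugation Construction}\label{con}
We proceed in four steps: \S\ref{11} treats the linear algebra; \S\ref{12} writes down a corrugation that satisfies the constraints approximately; \S\ref{13} corrects it; and \S\ref{14} iterates the process.

\subsection{Pointwise Building Blocks}\label{11}
Put $\Th:=i\Om$, so that $\re\Th=-\im\Om$ and $\im\Th=\re\Om$. The form $\re\Th\w\im\Th$ is a positive volume form. A real 3-form $\rho$ defines the current $\beta\mapsto\int_M\rho\w\beta$, whose tangent 3-vector $\xi_\rho$ is given by
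\[
\rho\w\beta=\beta(\xi_\rho)\,\re\Th\w\im\Th .
\]
In this subsection we work in a single tangent space.

\begin{dfn}
A pair $(\om,\rho)$, consisting of a positive $(1,1)$-form and a real 3-form, is \emph{admissible} if
\begin{equation}\label{adm}
\om\w\rho=0,\qquad \rho\w\re\Th=0,\qquad \rho\w\im\Th>0 .
\end{equation}
An admissible pair is \emph{positive} if $\xi_\rho$ is a nonnegative combination of special Lagrangian planes for $\om$. It is \emph{strictly positive} if every admissible $(\om,\rho')$ with $\rho'$ near $\rho$ is positive.
\end{dfn}

We call linear coordinates $z_j=x_j+iy_j$ \emph{adapted} if $\Th=dz_1\w dz_2\w dz_3$ and $\om$ is a positive multiple of $\om_0:=\sum dx_j\w dy_j$. They exist and are unique up to $SU_3$. Put $\Th_k:=(\partial/\partial z_k)\hk\Th$. Every real 3-form can be written uniquely as
\[
\rho(a,B):=\re\Bigl(a\Th+\sum_{j,k}B_{jk}\,d\bar z_j\w\Th_k\Bigr),
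\]
with $a\in\C$ and $B$ a complex $3\times3$ matrix. In adapted coordinates \eqref{adm} says that $B$ is symmetric and that $a$ is real and positive. Put $S:=B/a$. A change of coordinates by $U\in SU_3$ fixes $a$ and replaces $S$ by $USU^T$; we call these matrices \emph{equivalent}. Hence
\[
r:=\sum_{j,k}|S_{jk}|^2\qquad\text{and}\qquad q:=\re\det S
\]
are smooth functions of the admissible pair. Strict positivity is a condition on the equivalence class of $S$ alone, so it is open among admissible pairs. By Takagi's factorization every $S$ is equivalent to
\begin{equation}\label{tak}
\diag(s_1,s_2,b),\qquad b\in\C,\quad s_1\ge s_2\ge s_3:=|b| .
\end{equation}

\begin{lem}\label{cone}
An admissible pair with $r<3$ and $r-2q<1$ is strictly positive. In particular $(\om,\re\Th)$ is strictly positive for every $\om$.
\end{lem}
\begin{proof}
The inequalities are open, so it is enough to prove positivity. We have $\rho(1,I)=4\,dx_1\w dx_2\w dx_3$. Its 3-vector is decomposable, and by \eqref{adm} it is a positive multiple of a special Lagrangian plane. The same then holds for $\rho(1,UU^T)$ with $U\in SU_3$. This includes the matrices $\diag(b_1,b_2,b_3)$ with $|b_j|=1$ and $b_1b_2b_3=1$.

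We may assume that $S=\diag(b_1,b_2,b_3)$. Consider the Hermitian matrix
\[
G:=\begin{pmatrix}1&b_1&\bar b_3\\ \bar b_1&1&b_2\\ b_3&\bar b_2&1\end{pmatrix}.
\]
The elementary symmetric functions of its eigenvalues are $3$, $3-r$ and $1-r+2q$. They are positive, so $G$ lies in the compact convex set of semipositive Hermitian matrices with unit diagonal. The extreme points of this set have rank one (cf.\ \cite{CV}). Indeed, if $G'$ has rank at least 2, the Hermitian matrices with range inside that of $G'$ form a real space of dimension at least 4. Some nonzero one has zero diagonal, so $G'$ is not extreme. A matrix of rank one in the set has $|b_j|=1$ and $b_1b_2b_3=1$. Thus $S$ is a convex combination of the matrices in the first paragraph.
\end{proof}

\begin{dfn}
Let $z=x+iy$ be a nonzero complex-linear function. A \emph{wave} at an admissible pair $(\om,\rho)$, in the direction $z$, is a pair $w=(\phi\,dx\w dy,\sigma)$, where $\phi\in\R$ and $\sigma$ is a real 3-form, such that
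\begin{equation}\label{wave}
dx\w\sigma=0,\qquad \phi\,dx\w dy\w\rho+\om\w\sigma=0,\qquad\sigma\w\re\Th=0 .
\end{equation}
\end{dfn}

Since $dx\w dy\w\sigma=0$, the pair $(\om,\rho)+w$ satisfies the two equations in \eqref{adm} exactly. It is therefore admissible when $w$ is small.

Let $\mathcal P$ be the manifold of admissible pairs on $\C^3$, with $\Th=dz_1\w dz_2\w dz_3$. For fixed $z$ the waves form a smooth vector bundle over $\mathcal P$, and those with $\phi=1$ form a smooth affine bundle. To see this it suffices to check that
\[
dx\w\Lambda^2\to(dx\w\Lambda^4)\oplus\Lambda^6,\qquad\sigma\mapsto(\om\w\sigma,\ \sigma\w\re\Th),
\]
is surjective. The first component is surjective because $\om\w{}:\Lambda^2\to\Lambda^4$ is an isomorphism. In adapted coordinates with $z_1$ a positive multiple of $z$, the form $dx\w\im(dz_2\w dz_3)$ is killed by the first component but not by the second.

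We shall use three explicit waves at $(\om_0,\rho(1,S))$ in the direction $z_1$. For $(\phi,\delta,\chi)\in\R^3$ put
\begin{align*}
\sigma:=\re\bigl[\,&\phi\,d\bar z_1\w(S_{12}\Th_2+S_{13}\Th_3)+\delta(\Th+d\bar z_1\w\Th_1)\\
&+\chi(d\bar z_2\w\Th_2+d\bar z_3\w\Th_3)\bigr].
\end{align*}
The first term contains $d\bar z_1\w dz_1$. The other two equal $2\delta\,dx_1\w\re(dz_2\w dz_3)$ and $2\chi\,dx_1\w\re(d\bar z_2\w dz_3)$. So $dx_1\w\sigma=0$. If $f:=1+\phi>0$, then $(f^{1/3}z_1,f^{-1/6}z_2,f^{-1/6}z_3)$ is adapted to $\om_0+\phi\,dx_1\w dy_1$. In these coordinates $\rho(1,S)+\sigma=\rho(a,B)$, where
\begin{equation}\label{aB}
a=1+\delta,\qquad
B=\begin{pmatrix}S_{11}+\delta&\sqrt f\,S_{12}&\sqrt f\,S_{13}\\ \sqrt f\,S_{12}&S_{22}+\chi&S_{23}\\ \sqrt f\,S_{13}&S_{23}&S_{33}+\chi\end{pmatrix}.
\end{equation}
Here $a$ is real and $B$ is symmetric, so $(\phi\,dx_1\w dy_1,\sigma)$ is a wave. By linearity it is a wave for all $(\phi,\delta,\chi)$.

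\begin{dfn}\label{low}
Let $h$ be a smooth function of $(r,q)$, regarded as a function on $\mathcal P$. We say that $h$ \emph{can be lowered at $S$} if, after $S$ is replaced by an equivalent matrix, there are waves $w_1,w_2$ at $p=(\om_0,\rho(1,S))$, in the direction $z_1$, such that at $t=0$
\[
\frac d{dt}h(p+tw_1)=0,\qquad\frac{d^2}{dt^2}h(p+tw_1)<0,\qquad\frac d{dt}h(p+tw_2)\ne0 .
\]
\end{dfn}

Suppose that this holds. Extend $w_1,w_2$ to smooth sections of the bundle of waves near $p$. Rescale $w_2$, subtract a multiple of it from $w_1$, and rescale $w_1$, so that the three derivatives become identically $0$, $-4$ and $1$. This shows first that the set of $S$ at which $h$ can be lowered is open. Next, since $\cos2s-2\cos^2s=-1$, Taylor's formula gives
\begin{equation}\label{gain}
h\bigl(p'+t\,w_1(p')\cos s+t^2w_2(p')\cos2s\bigr)=h(p')-t^2+O(t^3)\le h(p')-\tfrac12t^2
\end{equation}
for all small $t\ge0$, uniformly in $s\in\R$ and in $p'$ near $p$.

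Fix a smooth function $\psi:\R\to[0,\infty)$ with $\psi=0$ on $(-\infty,1]$, with $\psi'>0$ on $(1,\infty)$, and with $\psi(r)\to\infty$ as $r\to\infty$.

\begin{lem}\label{first}
The function $h_1:=\psi(r)+q^2$ can be lowered wherever it is positive.
\end{lem}
\begin{proof}
Let $h_1(S)>0$, so that $S\ne0$. Put
\[
V:=|S_{12}|^2+|S_{13}|^2,\qquad A:=S_{22}S_{33}-S_{23}^2,\qquad W:=S_{11}A-\det S .
\]
For $\chi=0$, formula \eqref{aB} gives
\begin{equation}\label{rq}
|B|^2=r+2\phi V+2\delta\re S_{11}+\delta^2,\qquad\det B=\det S+\delta A-\phi W .
\end{equation}
We claim that, after $S$ is replaced by an equivalent matrix, $V>0$ and there is $c\in\R$ such that
\begin{equation}\label{claim}
cV=r-\re S_{11},\qquad c\re W=\re A-3q,\qquad q\re W<0\ \text{ if }q\ne0 .
\end{equation}
Granting this, let $w_1$ be the wave $(\phi,\delta,\chi)=(c,1,0)$. Along $p+tw_1$ we have
\begin{align*}
r(t)&=\frac{r+2rt+t^2}{(1+t)^2}=r-(r-1)t^2+O(t^3),\\
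q(t)&=\frac{q(1+3t)}{(1+t)^3}=q-3qt^2+O(t^3).
\end{align*}
So $h_1$ has first derivative $0$ and second derivative $-2(r-1)\psi'(r)-12q^2<0$. Let $w_2$ be the wave $(1,0,0)$. Along it $h_1$ has derivative $2V\psi'(r)-2q\re W>0$. It remains to prove the claim. We start from the matrix \eqref{tak} and distinguish two cases.

Suppose that $r\le3s_1s_2$, so that $s_2>0$. Consider the probability vectors $(m_1,m_2,m_3)$ for which the three numbers $s_jm_j$ satisfy the weak triangle inequalities. They form a convex set, which contains
\[
\frac{(s_2,s_1,0)}{s_1+s_2}\qquad\text{and}\qquad\frac{(0,s_3,s_2)}{s_2+s_3}.
\]
At these two points $\sum s_j^2m_j$ equals $s_1s_2\ge r/3$ and $s_2s_3\le r/3$. So it equals $r/3$ at some point of the set. By the triangle inequalities there are $u_j\in\C$ with $|u_j|^2=m_j$ and $s_1u_1^2+s_2u_2^2+bu_3^2=0$. Transform \eqref{tak} by an element of $SU_3$ with first row $(u_1,u_2,u_3)$. Then $S_{11}=0$, $V=r/3$ and $\re W=-q$. A further transformation by $\diag(e^{i\theta},e^{-i\theta},1)$ keeps these values and multiplies $A$ by $e^{-2i\theta}$. We can thus arrange $\re A=0$, and \eqref{claim} holds with $c=3$.

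Suppose that $r>3s_1s_2$, so that $s_1>s_2$. For small $\zeta\in\C\setminus\{0\}$ put $e:=(1-|\zeta|^2)^{1/2}$, and transform \eqref{tak} by
\[
\diag(i,-i,1)\begin{pmatrix}e&\zeta&0\\-\bar\zeta&e&0\\0&0&1\end{pmatrix}\in SU_3 .
\]
The result has $S_{13}=S_{23}=0$, $S_{33}=b$ and
\[
S_{11}=-s_1+O(|\zeta|^2),\quad S_{22}=-s_2+O(|\zeta|^2),\quad v:=S_{12}=e(s_2\zeta-s_1\bar\zeta)\ne0 .
\]
Thus $V=|v|^2$, $A=bS_{22}$ and $W=bv^2$. Define $c$ by the first equation of \eqref{claim}. The second becomes
\begin{equation}\label{ivt}
(r-\re S_{11})\,\frac{\re(bv^2)}{|v|^2}=\re(bS_{22})-3q .
\end{equation}
If $b=0$, both sides vanish. If $b\ne0$, let $\zeta$ run round a small circle about $0$. Then $v/|v|$ takes every value of modulus one, so the left side takes values close to each of $\pm(r+s_1)|b|$. The modulus of the right side is at most $(s_2+3s_1s_2)|b|+O(|\zeta|^2)$, which is smaller. By continuity \eqref{ivt} has a solution on every sufficiently small circle. Finally, the right side of \eqref{ivt} equals $-(3+1/s_1)q+O(|\zeta|^2)$, and $r-\re S_{11}>0$. This gives the last condition of \eqref{claim}.
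\end{proof}

The zero set of $h_1$ satisfies the hypothesis of Lemma \ref{cone} except where $r=1$ and $q=0$. At those points we need the parameter $\chi$.

\begin{lem}\label{second}
The function $h_2:=r-2q$ can be lowered wherever $r=1$ and $q=0$.
\end{lem}
\begin{proof}
The claim in the preceding proof used only $S\ne0$, so we may assume $V>0$. Acting by $SU_2$ on $(z_2,z_3)$, we arrange that $S_{13}=0$ and $v:=S_{12}>0$. Put $\beta_j:=\re S_{jj}$. Since $r=1$ and $v\ne0$, we have $|\beta_3|<1$. Transformation by $\diag(i,-i,1)$ keeps $v$, $\beta_3$ and the condition $S_{13}=0$, and changes the signs of $\beta_1,\beta_2$. The numbers $\pm(\beta_1+\beta_2)-\beta_3$ cannot both equal $1$, so we may assume that
\begin{equation}\label{ne}
\beta_1+\beta_2-\beta_3\ne1 .
\end{equation}

Along the family \eqref{aB} put $P:=a^3(1-h_2)=a^3-a|B|^2+2\re\det B$. We have
\begin{align*}
|B|^2&=r+2\phi v^2+2\delta\beta_1+2\chi(\beta_2+\beta_3)+\delta^2+2\chi^2,\\
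\det B&=(S_{11}+\delta)\bigl(A+\chi(S_{22}+S_{33})+\chi^2\bigr)-(1+\phi)v^2(S_{33}+\chi).
\end{align*}
So $P$ is a polynomial in $(\phi,\delta,\chi)$. It vanishes at the origin, and its linear and quadratic parts are
\begin{align*}
P_1={}&-2v^2(1+\beta_3)\phi+(3-r-2\beta_1+2\re A)\delta\\
&+2\bigl(\re[S_{11}(S_{22}+S_{33})]-\beta_2-\beta_3-v^2\bigr)\chi,\\
P_2={}&2(\delta+\chi)\bigl[(1-\beta_1)(\delta-\chi)-v^2\phi\bigr].
\end{align*}
The two factors of $P_2$ are linearly independent. Their common kernel is spanned by $(\phi,\delta,\chi)=(2(1-\beta_1)/v^2,\,1,\,-1)$. Substituting $r=2v^2+2|S_{23}|^2+\sum|S_{jj}|^2$, we find that the value of $P_1$ on this vector is
\[
-(1-\beta_1-\beta_2+\beta_3)^2-\bigl(\im(S_{11}-S_{22}-S_{33})\bigr)^2-4(\re S_{23})^2 .
\]
It is nonzero by \eqref{ne}. Hence $P_1$ and the two factors of $P_2$ are linear coordinates on $\R^3$, and there is a wave $w_1$ with $P_1=0$ and $P_2>0$. Along it $h_2=1-P/a^3$ has zero first derivative and negative second derivative. The wave $w_2=(1,0,0)$ has $P_1=-2v^2(1+\beta_3)\ne0$.
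\end{proof}

The last building block will let us treat several classes with one metric.

\begin{lem}\label{bend}
Let $(\om,\rho)$ be strictly positive, and let $z=x+iy$ be any direction. There is a wave $w=(dx\w dy,\sigma)$ such that $(\om,\rho)+\phi w$ is strictly positive whenever $\om+\phi\,dx\w dy$ is a positive form.
\end{lem}
\begin{proof}
For small $\ep>0$ the pair $(\om,\rho-\ep\re\Th)$ is still strictly positive. The special Lagrangian planes on which $dx\ne0$ are dense among all special Lagrangian planes, so the convex cone that they generate contains the interior of the whole cone. Hence the 3-vector of $\rho-\ep\re\Th$ is a finite sum of special Lagrangian 3-vectors $e_0\w e_1\w e_2$ with $dx(e_0)=1$ and $dx(e_1)=dx(e_2)=0$.

Consider one summand. The covectors $\om(\cdot,e_1)$, $\om(\cdot,e_2)$ and $\im\Om(\cdot,e_1,e_2)$ are independent, and their common kernel is the plane itself; this is seen by taking the plane to be $\R^3\subset\C^3$. As the plane is transverse to $\ker dx$, they stay independent on $\ker dx$. Choose $n\in\ker dx$ with
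\[
\om(n,e_j)=-dy(e_j)\quad(j=1,2),\qquad\im\Om(n,e_1,e_2)=0 .
\]
Then $\om+\phi\,dx\w dy$ and $\im\Om$ vanish on the plane $(e_0+\phi n)\w e_1\w e_2$ for every $\phi$. While $\om+\phi\,dx\w dy$ is positive, $\Om$ cannot vanish on this Lagrangian plane, so $\re\Om$ remains positive on it.

Define $\sigma$ by letting $\xi_\sigma$ be the sum of the 3-vectors $n\w e_1\w e_2$. They are tangent to $\ker dx$, so $dx\w\sigma=0$. For $\phi$ as in the statement, $\rho+\phi\sigma$ is the sum of $\ep\re\Th$ and a form that is positive with respect to $\om+\phi\,dx\w dy$. So it is strictly positive. In particular \eqref{adm} holds for all small $\phi$, which gives \eqref{wave}.
\end{proof}

\subsection{An Approximate Corrugation}\label{12}
By a \emph{closed pair} we mean a K\"ahler form $\om$ and a smooth closed 3-form $\rho$ on $M$ which are admissible at every point. We normalize $d^c$ by $d^c\re z=d\im z$ for holomorphic $z$.

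Fix a closed pair $(\om,\rho)$, an open set $U\subset M$, and a holomorphic function $z=x+iy$ on $U$ without critical points. Let $w_k=(\phi_k\,dx\w dy,\sigma_k)$, for $k=1,2$, be smooth fields of waves at $(\om,\rho)$ in the direction $dz$, with compact support in $U$. Put
\[
w(s):=w_1\cos s+w_2\cos2s ,
\]
and assume that $(\om,\rho)+w(s)$ is admissible everywhere for all $s$. Write $\sigma_k=dx\w\gamma_k$, with $\gamma_k$ smooth and compactly supported.

Let $\la$ be a large parameter. We write $E=O_*(\la^{-j})$ if $|\nabla^lE|\le C_l\la^{l-j}$ on $M$ for all $l\ge0$, with respect to a fixed metric. These constants, and those implied by $\lesssim$, are independent of $\la$. Define
\[
u_\la:=-\sum_{k=1}^2\frac{\cos k\la x}{k^2\la^2}\,\phi_k,\qquad
\eta_\la:=\sum_{k=1}^2\frac{\sin k\la x}{k\la}\,\gamma_k,\qquad
\om_\la:=\om+dd^cu_\la .
\]
Then
\begin{equation}\label{ansatz}
(\om_\la,\rho+d\eta_\la)=(\om,\rho)+w(\la x)+O_*(\la^{-1}).
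\end{equation}
For large $\la$, therefore, $\om_\la$ is a K\"ahler form uniformly equivalent to $\om$.

\begin{lem}\label{approx}
There are forms $E,F=O_*(\la^{-2})$ such that
\[
\om_\la\w(\rho+d\eta_\la)=dE,\qquad(\rho+d\eta_\la)\w\re\Th=dF .
\]
\end{lem}
\begin{proof}
The left sides are the exterior derivatives of $d^cu_\la\w\rho+\om_\la\w\eta_\la$ and of $\eta_\la\w\re\Th$. Up to $O_*(\la^{-2})$, the first of these two forms is
\[
\sum_k\frac{\sin k\la x}{k\la}\,(\phi_k\,dy\w\rho+\om\w\gamma_k)
+\sum_{j,k}\frac{\cos j\la x\,\sin k\la x}{k\la}\,\phi_j\,dx\w dy\w\gamma_k .
\]
By \eqref{wave}, both $\phi_k\,dy\w\rho+\om\w\gamma_k$ and $\gamma_k\w\re\Th$ are divisible by $dx$. Also $\cos js\,\sin ks$ is a combination of sines. So each of the two forms is, up to $O_*(\la^{-2})$, a finite sum of terms $\la^{-1}\sin(m\la x)\,dx\w\tau$. Here $m$ is a positive integer, and $\tau$ is smooth, compactly supported in $U$ and independent of $\la$. Such a term differs from the exact form $-d(m^{-1}\la^{-2}\cos(m\la x)\,\tau)$ by $O_*(\la^{-2})$.
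\end{proof}

\subsection{Correction to an Exact Corrugation}\label{13}
We keep the notation of \S\ref{12}, and remove the two errors without changing $\om_\la$.

\begin{thm}\label{corr}
For large $\la$ there are smooth $2$-forms $\tilde\eta_\la$ such that $(\om_\la,\rho+d\tilde\eta_\la)$ is a closed pair and, uniformly on $M$ as $\la\to\infty$,
\[
\tilde\eta_\la\to0,\qquad(\om_\la,\rho+d\tilde\eta_\la)-(\om,\rho)-w(\la x)\to0 .
\]
\end{thm}
\begin{proof}
Define a 2-form $\eta'$ by $\om_\la\w\eta'=-E$. Then $\eta'=O_*(\la^{-2})$, and the form $\rho':=\rho+d\eta_\la+d\eta'$ satisfies
\[
\om_\la\w\rho'=0,\qquad\rho'\w\re\Th=dF',\qquad F':=F+\eta'\w\re\Th=O_*(\la^{-2}).
\]
For a real function $g$ define $X_g$ by $X_g\hk\om_\la=dg$, and put $\eta(g):=X_g\hk\re\Th$. Contracting $\om_\la\w\re\Th=0$ with $X_g$ gives $\om_\la\w\eta(g)=-dg\w\re\Th$. Hence $\om_\la\w d\eta(g)=0$ for every $g$. It remains to solve
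\begin{equation}\label{pde}
d\bigl(\eta(g)\w\re\Th\bigr)=-dF'
\end{equation}
with $\eta(g)$ and $d\eta(g)$ small.

For two functions $g,g'$ we have
\[
-dg'\w\eta(g)\w\re\Th=\om_\la\w\eta(g)\w\eta(g').
\]
The right side is a symmetric bilinear form in $dg,dg'$. It is positive definite: choose adapted coordinates in which $X_g$ is a multiple of $\partial/\partial x_1$, and note that $\om_0\w(\re dz_2\w dz_3)^2>0$, the real part being that of $dz_2\w dz_3$. So \eqref{pde} is a symmetric elliptic equation in divergence form. Its ellipticity constants are independent of $\la$, and its coefficients are $O_*(1)$. The right side has integral zero, so there is a unique smooth solution $g$ of mean zero for the fixed metric.

The energy estimate and the Poincar\'e inequality give $\|g\|_{L^2}\lesssim\|F'\|_{L^2}\lesssim\la^{-2}$. The De Giorgi--Nash estimate \cite[Theorem 8.24]{GT} uses no regularity of the coefficients. It gives $\nu\in(0,1)$, independent of $\la$, with
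\[
\|g\|_{C^{0,\nu}}\lesssim\|g\|_{L^2}+\|F'\|_{L^\infty}\lesssim\la^{-2}.
\]
Thus $g$ oscillates by $O(\la^{-2-\nu})$ on each ball of radius $2/\la$. Dilate such a ball by $\la$. The coefficients of the equation become bounded with all their derivatives, and the right side becomes $O(\la^{-3})$ with all its derivatives. The interior Schauder estimate \cite[Theorem 6.2]{GT}, applied to $g$ minus a constant, yields
\[
\la|\nabla g|+|\nabla^2g|\lesssim\la^2(\la^{-2-\nu}+\la^{-3})\lesssim\la^{-\nu}.
\]
Since $|\nabla\om_\la|\lesssim\la$, we get $|\eta(g)|+|d\eta(g)|\lesssim\la^{-\nu}$.

Put $\tilde\eta_\la:=\eta_\la+\eta'+\eta(g)$. The two equations of \eqref{adm} now hold exactly. The asserted convergence follows from \eqref{ansatz}, and it implies the inequality in \eqref{adm} for large $\la$.
\end{proof}

We call the passage from $(\om,\rho)$ to $(\om_\la,\rho+d\tilde\eta_\la)$ a \emph{corrugation}. Note that $\|u_\la\|_{C^1}\to0$.

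\begin{cor}\label{keep}
Let $(\om,\hat\rho)$ be another closed pair with the same $\om$, strictly positive everywhere. For large $\la$ the class $[\hat\rho]$ contains a form which makes with $\om_\la$ an everywhere strictly positive closed pair.
\end{cor}
\begin{proof}
Put $\phi(s):=\phi_1\cos s+\phi_2\cos2s$. At each point of $U$ consider the waves $\hat w=(dx\w dy,\sigma)$ at $(\om,\hat\rho)$ such that $(\om,\hat\rho)+\phi(s)\hat w$ is strictly positive for all $s$. They form an open subset of an affine bundle over $U$. Its fibres are convex, and they are nonempty by Lemma \ref{bend}. A partition of unity gives a smooth section $\hat w$. Apply Theorem \ref{corr} to $(\om,\hat\rho)$ and the waves $\phi_1\hat w,\phi_2\hat w$. The resulting K\"ahler form is again $\om_\la$, because $u_\la$ depends only on $\phi_1,\phi_2$. Strict positivity for large $\la$ follows from openness and compactness.
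\end{proof}

\subsection{Iteration}\label{14}
We first combine finitely many corrugations into one stage. It is essential that the gain $\mu$ below does not depend on the pair.

\begin{lem}\label{stage}
Let $Z$ be a compact set of symmetric matrices, invariant under equivalence, at each point of which $h$ can be lowered. There is $\mu>0$ with the following property. Given any closed pair and any $\ep>0$, finitely many corrugations produce a closed pair whose functions $h',r'$ satisfy
\[
h'\le h+\ep\ \text{ and }\ r'\le r+1\ \text{ on }M,\qquad h'\le h-\mu\ \text{ on }M_Z .
\]
Here $M_Z$ is the set where the matrix $S$ of the given pair lies in $Z$. The frequencies $\la$ are chosen in turn, and each need only be sufficiently large.
\end{lem}
\begin{proof}
Measure distances in $\mathcal P$ by the Euclidean norm on forms. By compactness there are finitely many points $p_i\in\mathcal P$, radii $\varrho_i>0$ and a number $t_0>0$ with these properties:
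\begin{itemize}
\item the ball of radius $2\varrho_i$ about $p_i$ is relatively compact in $\mathcal P$, and carries bounded sections $w_1,w_2$ for which the pairs in \eqref{gain} are admissible and satisfy \eqref{gain} whenever $0\le t\le t_0$;
\item every matrix in $Z$ is equivalent to some $S$ for which $(\om_0,\rho(1,S))$ is at distance less than $\varrho_i$ from some $p_i$.
\end{itemize}

Let $(\om,\rho)$ be a closed pair. Adapted linear coordinates at a point of $M$ extend to local holomorphic coordinates with $\Th=dz_1\w dz_2\w dz_3$. Indeed, take any extension, write $\Th=G\,dz_1\w dz_2\w dz_3$, and replace $z_1$ by $\int_0^{z_1}G\,dz_1$. So $M_Z$ is covered by finitely many such charts $U_k$, each with constants $c_k,a_k>0$ and an index $i=i(k)$, such that the \emph{normalized pair} $(\om/c_k,\rho/a_k)$ is within $\varrho_i$ of $p_i$ throughout $U_k$. Since $M$ has real dimension 6, we may refine the cover so that no point lies in more than seven charts. Choose smooth functions $\kappa_k:M\to[0,1]$, with compact support in $U_k$, such that $\max_k\kappa_k=1$ on $M_Z$.

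Fix $t\in(0,t_0]$ and treat the charts in turn. In $U_k$ apply Theorem \ref{corr}, in the direction $z_1$, to the current normalized pair $p'$ and the waves
\[
t\kappa_k\,w_1(p'),\qquad(t\kappa_k)^2\,w_2(p').
\]
Then multiply the two forms by $c_k$ and $a_k$ again. Apart from an error that is as small as we please uniformly on $M$, this changes the pair only on $U_k$, and there it changes the normalized pair by $O(t)$.

At a point of $U_k\cap U_l$, the two original normalized pairs lie in a fixed compact subset of $\mathcal P$, and the Jacobian between the charts has determinant $1$. So this Jacobian, the ratios $c_k/c_l$ and $a_k/a_l$, and their inverses are bounded in terms of the $p_i$ and $\varrho_i$ alone. Consequently the total change at any point, measured in any chart containing it, is at most $7Ct$ plus the errors, with $C$ independent of $(\om,\rho)$. We can therefore fix $t$, independently of $(\om,\rho)$, so that the normalized pair on $U_k$ always stays within $2\varrho_{i(k)}$ of $p_{i(k)}$, and so that $r$ changes by less than $1$. In particular every step is defined.

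By \eqref{gain}, step $k$ lowers $h$ by at least $(t\kappa_k)^2/2$, up to its error. Make the sum of the errors in $h$ less than $\min(\ep,t^2/4)$. The lemma then holds with $\mu=t^2/4$.
\end{proof}

\begin{thm}\label{flex}
Let $(\om,\rho)$ be a closed pair and let $\ep>0$. There are a smooth function $u$ and a smooth $2$-form $\eta$, with $\|u\|_{C^1}+\|\eta\|_{C^0}<\ep$, such that $(\om+dd^cu,\rho+d\eta)$ is an everywhere strictly positive closed pair.

If finitely many other classes contain forms making strictly positive closed pairs with $\om$, then $u$ can be chosen so that they do so with $\om+dd^cu$.
\end{thm}
\begin{proof}
By Lemma \ref{second} and openness, there is $\ep_0\in(0,\frac12)$ such that $h_2$ can be lowered on the compact set
\[
Z_2:=\{|r-1|\le\ep_0,\ |q|\le\ep_0\}.
\]
Let $\mu_2$ be the corresponding constant of Lemma \ref{stage}. Fix $\ep_1>0$ with $3\ep_1<\min(\mu_2,\ep_0)$. Choose $\ep_2\in(0,\frac12)$ so that $h_1\le2\ep_2$ implies
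\begin{equation}\label{near}
r\le1+\ep_1\qquad\text{and}\qquad|q|\le\ep_1 .
\end{equation}

Let $H$ be the maximum of $h_1$ over $M$ for the given pair. The set $Z_1:=\{\ep_2\le h_1\le H+1\}$ is compact, and $h_1$ can be lowered on it by Lemma \ref{first}. Let $\mu_1$ be its constant. If $\max h_1=H'\le H+1$, then Lemma \ref{stage}, with error $\ep_2$, produces a pair with
\[
\max h_1\le\max(H'-\mu_1,\ 2\ep_2).
\]
After finitely many stages we reach a closed pair that satisfies \eqref{near} everywhere.

Apply Lemma \ref{stage} once more, to $h_2$ and $Z_2$, with error $\ep_1$. On $M_{Z_2}$ the new pair has
\[
h_2'\le1+3\ep_1-\mu_2<1 .
\]
Off $M_{Z_2}$ we had $r<1-\ep_0$, so $h_2'\le1-\ep_0+3\ep_1<1$. Moreover $r'\le2+\ep_1<3$ everywhere. By Lemma \ref{cone} the new pair is strictly positive.

We have used finitely many corrugations. Take the frequency of the $j$th so large that it contributes less than $2^{-j}\ep$ to $\|u\|_{C^1}+\|\eta\|_{C^0}$, and so that Corollary \ref{keep} applies to each of the other classes. This gives the remaining assertions.
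\end{proof}

\section{Homology Classes and Examples}\label{ex}
In \S\ref{21} we deduce the Main Theorem. Its general consequences are in \S\ref{22}, and \S\ref{23} treats quintics, tori and complex surfaces.

\subsection{Proof of the Main Theorem}\label{21}
\begin{lem}\label{harm}
Let $\alpha\in\mathcal H$, and let $\om'$ be a K\"ahler form in $[\om]$. Let $\rho$ be the $\om'$-harmonic form with $\int_M\rho\w\beta=\alpha\cdot[\beta]$ for all closed $3$-forms $\beta$. Then $(\om',\rho)$ is a closed pair.
\end{lem}
\begin{proof}
The form $\om'\w\rho$ is harmonic. It is exact because $[\om]\cap\alpha=0$, so it vanishes. The $(3,0)$-part of $\rho$ is harmonic, hence holomorphic, hence a constant multiple of $\Th$. So $\rho\w\re\Th$ and $\rho\w\im\Th$ are constant multiples of $\re\Th\w\im\Th$. Their integrals are $-\alpha\cdot[\im\Om]=0$ and $\alpha\cdot[\re\Om]>0$.
\end{proof}

The set $\mathcal H$ is an open half-space in a linear subspace of $H_3(M;\R)$. So $K$ lies in the convex hull of finitely many classes $\alpha_1,\dots,\alpha_l\in\mathcal H$. Suppose that the duals of $\alpha_1,\dots,\alpha_{j-1}$ have strictly positive representatives for some K\"ahler form $\om'\in[\om]$; for $j=1$ take $\om'=\om$. Lemma \ref{harm} gives a closed pair $(\om',\rho)$ for $\alpha_j$. Theorem \ref{flex}, with $\ep/l$ in place of $\ep$, gives a new K\"ahler form for which the duals of $\alpha_1,\dots,\alpha_j$ all have strictly positive representatives. After $l$ steps, convex combinations of these forms represent every class in $K$. They define special Lagrangian currents, and the Main Theorem is proved.

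\subsection{General Consequences}\label{22}
Give $M$ the metric $g_\om$ in which adapted coordinates are orthonormal at each point. It is conformal to the K\"ahler metric, and each $\re(e^{-i\theta}\Om)$ is a calibration for it \cite{HL1,J1}. Let $\|\alpha\|_\om$ be the least $g_\om$-mass of a closed real current in the class $\alpha$. This is a norm on $H_3(M;\R)$, and
\begin{equation}\label{bps}
\|\alpha\|_\om\ge|\alpha\cdot[\Om]| .
\end{equation}
Equality holds if $\alpha$ contains a special Lagrangian current for some $e^{-i\theta}\Om$. For an integral class let $m_\om(\alpha)$ be the least mass of an integral cycle in it. Federer \cite[\S5]{F} proves that $m_\om(k\alpha)/k\to\|\alpha\|_\om$ as $k\to\infty$. We call $\alpha$ \emph{primitive} if $[\om]\cap\alpha=0$ over $\R$.

\begin{cor}\label{mass}
Every primitive class $\alpha$ satisfies
\[
\inf_{\om'}\|\alpha\|_{\om'}=|\alpha\cdot[\Om]| ,
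\]
where $\om'$ runs over the K\"ahler forms in $[\om]$. If the period is nonzero, the infimum is attained. If in addition $\alpha$ is integral, then $m_{\om'}(k\alpha)/k\to|\alpha\cdot[\Om]|$ for a minimizing $\om'$.
\end{cor}
\begin{proof}
If the period is nonzero, rotate $\Om$ to make it positive, and apply the Main Theorem to $K=\{\alpha\}$. If it is zero, let $\alpha_0\in\mathcal H$ be the class of the current defined by $\re\Th$, and take $K=\{\alpha+t\alpha_0,\ t\alpha_0\}$ with $t>0$. This gives $\|\alpha\|_{\om'}\le2t\,\alpha_0\cdot[\re\Om]$, where $t$ is arbitrary.
\end{proof}

\begin{cor}\label{dep}
Suppose that the primitive part of $H^{2,1}(M)$ is nonzero. For every K\"ahler form $\om$, there is a class which contains no special Lagrangian current for $\om$ but contains one for a cohomologous K\"ahler form.
\end{cor}
\begin{proof}
By hypothesis there is a nonzero primitive real class $\gamma$ with $\gamma\cdot[\Om]=0$. With $\alpha_0$ as above, the classes $\alpha_0+t\gamma$ lie in $\mathcal H$ and have the same period. Their norms tend to infinity with $t$, so \eqref{bps} is strict for large $t$. Apply the Main Theorem to one such class.
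\end{proof}

A closed form that is nonnegative on special Lagrangian planes gives an inequality for the classes of all compact special Lagrangians. The next result says that only the obvious inequalities of this kind are available for all metrics at once.

\begin{cor}\label{dual}
Let $c\in H^3(M;\R)$. Suppose that, for every K\"ahler form in $[\om]$, some representative of $c$ is nonnegative on all special Lagrangian planes. Then
\[
c\in\R_{\ge0}[\re\Om]+\R[\im\Om]+[\om]\cup H^1(M;\R).
\]
\end{cor}
\begin{proof}
By the Main Theorem, $\alpha\cdot c\ge0$ for every $\alpha\in\mathcal H$. So $c$ agrees with a nonnegative multiple of $[\re\Om]$ on the linear span of $\mathcal H$. The annihilator of that span is $\R[\im\Om]+[\om]\cup H^1(M;\R)$.
\end{proof}

\subsection{Quintics, Tori and Surfaces}\label{23}
Let $M$ be a smooth quintic in $\C P^4$, with a Ricci-flat K\"ahler form $\om$. Every class in $H_3(M;\R)=\R^{204}$ is primitive. By the proof of Corollary \ref{dep}, the classes with
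\[
0<|\alpha\cdot[\Om]|<\|\alpha\|_\om
\]
form a nonempty open cone, so infinitely many of them are integral. None contains a special Lagrangian current of any phase for $\om$. Each contains one for another K\"ahler form in $[\om]$.

On a torus the classes can be written down. Let $M=(\C/\Z[i])^3$, with $\om=\om_0$ and $\Om=dz_1\w dz_2\w dz_3$. The form $dx_1\w dx_2\w dx_3$ has comass one, so the class of every special Lagrangian current for $\om_0$ satisfies
\begin{equation}\label{bog}
\alpha\cdot[dx_1\w dx_2\w dx_3]\le\alpha\cdot[\re\Om].
\end{equation}
This is the counterpart under mirror symmetry of Bogomolov's inequality for bundles with $c_1=0$. Let $T_0$ and $T_1$ be the images of $\R^3$ and $\R\times i\R\times i\R$, oriented so that both have period $1$. For an integer $N\ge1$ the class
\[
\alpha_N:=(N+1)[T_0]-N[T_1]
\]
lies in $\mathcal H$, and for it the two sides of \eqref{bog} are $N+1$ and $1$. Yet $\alpha_N$ contains a smooth special Lagrangian current for some K\"ahler form in $[\om_0]$. So \eqref{bog} fails for such currents by an arbitrarily large factor.

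Finally, let $M$ be an almost Calabi--Yau surface. At each point the special Lagrangian planes are the complex lines of a second complex structure, which induces the same orientation. A smooth special Lagrangian current $\rho$ thus has $\rho\w\rho\ge0$, and its class has nonnegative square for every choice of metric. On a K3 surface or a complex 2-torus, the analogue of $\mathcal H$ contains classes of negative square. Hence the Main Theorem does not hold in complex dimension 2.

\end{document}
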